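\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\sse}{\subseteq}
\newcommand{\contains}{\supseteq}
\newcommand{\ra}{\rightarrow}
\newcommand{\re}{\restriction}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Pw}{\mathcal{P}(\omega)}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\Utop}{\mathcal{U}_{\mathrm{top}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmMT}{Main Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notn}{Notation}
\newtheorem{problem}{Problem}

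\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\newtheorem{claimn}{Claim}[thm]
\renewcommand{\theclaimn}{\arabic{claimn}}

\begin{document}

\begin{frontmatter}

\title{Continuous Tukey reductions on arbitrary ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that every ultrafilter on a countable set has continuous Tukey reductions: each monotone map on the ultrafilter is continuous on some cofinal subset. If the ultrafilter is not selective, one continuous function serves for all monotone maps.

We then examine the stronger canonical forms. The ultrafilters with basic Tukey reductions are exactly the p-points. So this property is not inherited under Tukey reducibility, contrary to an earlier claim. A Borel canonical form is inherited, and it holds below every basically generated ultrafilter. It need not extend to all ultrafilters below the top: consistently with GCH, a non-maximal Tukey type contains $2^{\cont}$ ultrafilters. These results settle two problems of Dobrinen.
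\end{abstract}

\begin{keyword}
ultrafilter \sep Tukey type \sep cofinal map \sep continuous map \sep p-point
\MSC 03E04 \sep 03E05 \sep 03E35 \sep 54D80
\end{keyword}
\end{frontmatter}


\section{Introduction}\label{sec.intro}

All ultrafilters in this paper are nonprincipal, live on a countable set (usually $\om$), and are ordered by reverse inclusion. Thus $\cX\sse\U$ is {\em cofinal} if each member of $\U$ contains a member of $\cX$. A map $f:\U\ra\V$ is {\em cofinal} if it carries cofinal sets to cofinal sets. When such a map exists, $\V$ is {\em Tukey reducible} to $\U$, written $\V\le_T\U$. The {\em Tukey type} of $\U$ consists of the ultrafilters $\V$ on $\om$ with $\V\equiv_T\U$, that is, with $\V\le_T\U$ and $\U\le_T\V$. A map $f$ is {\em monotone} if $X\sse Y$ implies $f(X)\sse f(Y)$. A monotone map is cofinal exactly when its range is cofinal, and every Tukey reduction between ultrafilters has a monotone witness (Facts 5 and 6 of \cite{DT11}).

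This ordering comes from Tukey's work on convergence \cite{Tukey40}. Isbell \cite{Isbell65} constructed an ultrafilter $\Utop$ of the largest possible type, that of $[\cont]^{<\om}$, and this type contains $2^{\cont}$ ultrafilters. The types below the top have been studied in \cite{Milovich08}, \cite{DT11}, \cite{RT12} and many later papers; see the survey \cite{DSurvey}. Cancino-Manr\'{\i}quez and Zapletal \cite{CZ} proved it consistent that there are none.

Much of the theory below the top rests on replacing a monotone map by a continuous one. We give $\Pw$ the topology of the Cantor space, and its subsets the subspace topology. Dobrinen distinguished three properties.

\begin{defn}[\cite{D11}]\label{defn.three}
Let $\U$ be an ultrafilter.
\begin{enumerate}
\item[(1)] $\U$ {\em supports continuous cofinal maps} if each reduction $\V\le_T\U$ is witnessed by a monotone cofinal map which is continuous on all of $\U$.
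\item[(2)] $\U$ {\em has continuous Tukey reductions} if each monotone cofinal map from $\U$ to an ultrafilter has a continuous restriction to some cofinal subset of $\U$.
\item[(3)] $\U$ {\em has basic Tukey reductions} if each monotone cofinal map $f:\U\ra\V$ agrees on some cofinal subset of $\U$ with a continuous monotone map $\tilde f:\Pw\ra\Pw$. (Then $\tilde f\re\U$ is a cofinal map into $\V$.)
\end{enumerate}
\end{defn}

Recall that $\U$ is a {\em p-point} if any countably many members of $\U$ have a pseudointersection in $\U$. It is {\em selective} if every coloring $c:[\om]^2\ra 2$ has a homogeneous set in $\U$. Selective ultrafilters are p-points (see \cite{BJ}). We write $\U\re X$ for $\{Y\in\U:Y\sse X\}$. The starting point of the subject is the next theorem, which is what the proof of Theorem 20 of \cite{DT11} gives.

\begin{thm}[Dobrinen/Todorcevic \cite{DT11}]\label{thm.DT}
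Let $\U$ be a p-point and let $f:\U\ra\Pw$ be monotone. There are $\tilde X\in\U$ and a continuous monotone $\tilde f:\Pw\ra\Pw$ which agrees with $f$ on $\U\re\tilde X$. In particular, $\U$ has basic Tukey reductions.
\end{thm}

The Main Theorem of \cite{D11} asserts that every ultrafilter Tukey reducible to a p-point, or to a stable ordered-union ultrafilter, has basic and hence continuous Tukey reductions. The case of p-points reappears as Theorem 2.6 of \cite{D20}. Beyond this class, the known results give finitary maps in place of continuous ones. Raghavan \cite{RT12} obtained these for ultrafilters which are basically generated by a base closed under finite intersections. Dobrinen (Theorem 6.3 of \cite{D20}) obtained them below Fubini iterates of p-points. See also \cite{BDR15} for the ultrafilter forced by $\mathcal{P}(\om\times\om)/\mathrm{Fin}\otimes\mathrm{Fin}$.

Each of these classes lies below the top, and so may be empty. We show that for continuous Tukey reductions no hypothesis is needed at all.

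\begin{thmMT}
Every ultrafilter has continuous Tukey reductions. In fact, for every ultrafilter $\U$ and every monotone $f:\U\ra\Pw$, there is a cofinal $\cX\sse\U$ such that $f\re\cX$ is continuous.
\end{thmMT}

The proof is in Section \ref{sec.cts}. Members of a non-selective ultrafilter can be thinned so as to code reals in a monotone way, and a fixed point argument then produces sets $Y$ which code their own value $f(Y)$. Since property (1) allows only $\cont$ Tukey predecessors, $\Utop$ shows that (2) does not imply (1).

The remaining sections determine how far the stronger conclusions can be carried. Problem 1 of \cite{D11} asks which ultrafilters have basic Tukey reductions. In Section \ref{sec.basic} we show that they are exactly the p-points (Theorem \ref{thm.basic}). Consequently the word ``basic'' in the Main Theorem of \cite{D11} cannot be retained. We also show that property (1) can fail for an ultrafilter Tukey equivalent to a p-point (Corollary \ref{cor.support}).

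In Section \ref{sec.ctble} we give a canonical form which is monotone, Borel and defined on all of $\Pw$, and which is inherited under Tukey reducibility with no side condition. It holds below every basically generated ultrafilter (Theorem \ref{thm.ctble}), and it bounds the size of the Tukey type by $\cont$. Problem 2 of \cite{D11} asks whether this bound holds for every $\U<_T\Utop$. In Section \ref{sec.big} we force a counterexample together with GCH (Theorem \ref{thm.big}). With \cite{CZ}, this shows that the problem is independent of ZFC.


\section{Every ultrafilter has continuous Tukey reductions}\label{sec.cts}

We shall use Theorem \ref{thm.DT} for monotone maps which need not be cofinal maps into an ultrafilter. For completeness, we first recall the argument of \cite{DT11} in that generality.

\begin{proof}[Proof of Theorem \ref{thm.DT}]
For finite $s\sse\om$, let $\hat f(s)=\bigcap\{f(Y):s\sse Y\in\U\}$. By intersecting finitely many members of $\U$, find $X_n\in\U$ such that $f(s\cup X_n)\cap n=\hat f(s)\cap n$ for all $s\sse n$. Take $X\in\U$ almost contained in every $X_n$, and take $n_0<n_1<\dots$ with $X\setminus n_{i+1}\sse X_{n_i}$. There are $\tilde X\in\U\re X$ and an infinite set $I$ (the even or the odd numbers) such that $\tilde X\cap[n_i,n_{i+1})=\emptyset$ for all $i\in I$.

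If $Y\in\U\re\tilde X$ and $i\in I$, then $Y\sse(Y\cap n_i)\cup X_{n_i}$, and so
\begin{equation}\label{eq.DT}
f(Y)\cap n_i=\hat f(Y\cap n_i)\cap n_i.
\end{equation}
For $Z\sse\om$, define $\tilde f(Z)$ by $\tilde f(Z)\cap n_i=\hat f(Z\cap\tilde X\cap n_i)\cap n_i$ for $i\in I$. The requirements for $i<j$ in $I$ are compatible, by (\ref{eq.DT}) applied to $Y=(Z\cap\tilde X)\cup(\tilde X\setminus n_j)$. The map $\tilde f$ is continuous and monotone, and it agrees with $f$ on $\U\re\tilde X$.
\end{proof}

This takes care of the selective ultrafilters. For all others we prove more: the continuous function can be chosen before the monotone map is given. For finite sets $p,q\sse\om$, we write $p<q$ if $\max(p)<\min(q)$.

\begin{thm}\label{thm.universal}
Let $\U$ be an ultrafilter which is not selective. There is a continuous function $\Phi:\U\ra\Pw$ such that for every monotone $f:\U\ra\Pw$, the set $\{Y\in\U:f(Y)=\Phi(Y)\}$ is cofinal in $\U$.
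\end{thm}

\begin{proof}
Fix $c:[\om]^2\ra 2$ with no homogeneous set in $\U$. Call a finite set {\em full} if it contains pairs $p<q$ with $c(p)=0$ and $c(q)=1$. A {\em block} is a full set no proper initial segment of which is full. Each $X\in\U$ contains a pair of color $0$. The part of $X$ above this pair is again in $\U$, so it contains a pair of color $1$. Hence exactly one initial segment of $X$ is a block. We call it the {\em first block} of $X$.

Given $Y\in\U$, we compute $\Phi(Y)$ in $\om$ rounds, each of which deletes a finite initial segment of what is left of $Y$. In round $n$, let $p$ consist of the two least remaining elements.
\begin{enumerate}
\item[(a)] If $c(p)=0$, declare $n\in\Phi(Y)$ and delete the four least remaining elements. If $c(p)=1$, declare $n\notin\Phi(Y)$ and delete $p$.
\item[(b)] Then, in either case, delete the first block of the remaining set.
\end{enumerate}
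The remaining set is always in $\U$, so every round can be carried out. The first $n$ rounds depend only on the initial segment of $Y$ which they delete. Therefore $\Phi$ is continuous on $\U$.

\begin{claimn}\label{claim.code}
For each $X\in\U$ there are sets $Y_r\in\U\re X$, for $r\sse\om$, such that $\Phi(Y_r)=r$, and $r\sse r'$ implies $Y_r\sse Y_{r'}$.
\end{claimn}

\begin{proof}
By repeatedly removing the first block, partition $X$ into blocks $b_0<b_1<\dots$. One of $\bigcup_n b_{2n+1}$ and $\bigcup_n b_{2n+2}$ is in $\U$. Discarding $b_0$ and renumbering if necessary, we may assume it is the former. In $b_{2n}$ choose pairs $p_n<q_n$ with $c(p_n)=0$ and $c(q_n)=1$. Put
\begin{equation}
Y_r=\bigcup_{n\in r}p_n\ \cup\ \bigcup_{n<\om}(q_n\cup b_{2n+1}).
\end{equation}
Then $Y_r\in\U\re X$, and $Y_r$ increases with $r$.

We check by induction that at the start of round $n$, the remaining part of $Y_r$ is $Y_r\setminus\min(b_{2n})$. If $n\in r$, this set begins with $p_n\cup q_n$. Then (a) declares $n\in\Phi(Y_r)$ and deletes $p_n\cup q_n$. If $n\notin r$, it begins with $q_n$. Then (a) declares $n\notin\Phi(Y_r)$ and deletes $q_n$. In both cases (b) deletes $b_{2n+1}$, which continues the induction. Thus $\Phi(Y_r)=r$.
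\end{proof}

Now let $f:\U\ra\Pw$ be monotone, let $X\in\U$, and take the sets $Y_r$ from Claim \ref{claim.code}. The map $F(r)=f(Y_r)$ is a monotone map of $\Pw$ into itself. By the Knaster--Tarski theorem \cite{Tarski55} it has a fixed point. (Indeed, let $r=\bigcup\{t:t\sse F(t)\}$. Then $r\sse F(r)$, hence $F(r)\sse F(F(r))$, hence $F(r)\sse r$.) For this $r$,
\begin{equation}
f(Y_r)=r=\Phi(Y_r),
\end{equation}
and $Y_r$ is a member of $\U$ contained in $X$.
\end{proof}

Applying Theorem \ref{thm.DT} if $\U$ is selective, and Theorem \ref{thm.universal} if it is not, we obtain the Main Theorem.

\begin{thmMT}
For every ultrafilter $\U$ and every monotone $f:\U\ra\Pw$, there is a cofinal $\cX\sse\U$ such that $f\re\cX$ is continuous.
\end{thmMT}

\begin{rems}
(1) The conclusion of Theorem \ref{thm.universal} characterizes the non-selective ultrafilters. Suppose $\U$ is selective and $\Phi:\U\ra\Pw$ is continuous. Write $\{Y\in\U:0\in\Phi(Y)\}=O\cap\U$ with $O$ open. By Mathias' theorem \cite{Mathias77}, there is an $X\in\U$ whose infinite subsets lie all inside or all outside $O$. So $\Phi$ cannot agree on cofinal sets with both of the constant maps $\emptyset$ and $\om$.

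(2) In the Main Theorem one cannot require $\cX$ to be closed under finite intersections. Suppose a monotone cofinal $f:\U\ra\V$ is continuous on such an $\cX$. For finite $s$ put $\psi(s)=\bigcap\{f(Y):s\sse Y\in\cX\}$. Given $X\in\cX$ and $k\in f(X)$, take $n$ such that $k\in f(X')$ for all $X'\in\cX$ with $X'\cap n=X\cap n$. If $X\cap n\sse Y\in\cX$, then $k\in f(X\cap Y)\sse f(Y)$. So $k\in\psi(X\cap n)$. It follows that $f$ agrees on $\cX$ with the monotone map $X\mapsto\bigcup_n\psi(X\cap n)$, and hence $\U$ and $\psi$ determine $\V$. There are only $\cont$ functions $\psi$, whereas $\Utop$ has $2^{\cont}$ predecessors.
\end{rems}


\section{Only p-points have basic Tukey reductions}\label{sec.basic}

Dobrinen observed in Section 3 of \cite{D11} that the projection of a Fubini product onto its first factor is not basic on any cofinal set. The next theorem extends this observation to all ultrafilters which are not p-points. Condition (c) is equivalent to the definition of basic Tukey reductions adopted in \cite{D20}.

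\begin{thm}\label{thm.basic}
The following are equivalent for an ultrafilter $\U$.
\begin{enumerate}
\item[(a)] $\U$ is a p-point.
\item[(b)] $\U$ has basic Tukey reductions.
\item[(c)] Every monotone cofinal map from $\U$ to an ultrafilter is uniformly continuous on some cofinal set.
\item[(d)] Every monotone cofinal map from $\U$ to an ultrafilter agrees on some cofinal set with a continuous monotone map $g:\U\ra\Pw$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{thm.DT} shows that (a) implies (b). Clearly (b) implies (d), and (b) implies (c) since $\Pw$ is compact.

Suppose $\U$ is not a p-point. Then there is a $\pi:\om\ra\om$ which is neither constant nor finite-to-one on any member of $\U$. The map $f(X)=\pi''X$ is a monotone cofinal map from $\U$ to the nonprincipal ultrafilter $\pi(\U)$. Toward a contradiction, let $\cX$ be a cofinal set witnessing (c) or (d) for $f$.

We claim that for each $n$ there is a $k_n$ such that
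\begin{equation}\label{eq.kn}
X\in\cX\text{ and }X\cap k_n=\emptyset\quad\text{imply}\quad n\notin f(X).
\end{equation}
In case (c), choose $k_n$ so that for $X\in\cX$, the set $X\cap k_n$ decides whether $n\in f(X)$. Some $Y\in\cX$ is disjoint from $k_n\cup\pi^{-1}\{n\}$, and (\ref{eq.kn}) follows. In case (d), take $Y\in\cX$ disjoint from $\pi^{-1}\{n\}$, so that $n\notin g(Y)$. The sets $Y\cup(\om\setminus k)$ converge to $Y$, so $n\notin g(Y\cup(\om\setminus k_n))$ for some $k_n$. Now (\ref{eq.kn}) follows since $g$ is monotone.

We may assume that the $k_n$ increase. The function $\pi$ is finite-to-one on $A=\{j:j<k_{\pi(j)}\}$, so some $X\in\cX$ is disjoint from $A$. Let $n=\min f(X)$. Every $j\in X$ satisfies $j\ge k_{\pi(j)}\ge k_n$. This contradicts (\ref{eq.kn}).
\end{proof}

Recall that the Fubini product $\U\cdot\V$ consists of the sets $Y\sse\om\times\om$ such that $\{i:(Y)_i\in\V\}\in\U$, where $(Y)_i=\{j:(i,j)\in Y\}$. It is never a p-point.

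\begin{rem}
If $\V$ is selective, then $\V\cdot\V\equiv_T\V$ (Corollary 37 of \cite{DT11}, or Lemma \ref{lem.base} below). By Theorem \ref{thm.basic}, the assertion about basic reductions in the Main Theorem of \cite{D11} and in Theorem 2.6 of \cite{D20} therefore fails whenever a selective ultrafilter exists. In both papers the difficulty lies in Claim 2 of the proof of the inheritance theorem. The integer which Claim 1 supplies for a point $Y$ need not work for the points near $Y$, so a finite subcover does not give a uniform bound. The assertion about continuous reductions is true, by Section \ref{sec.cts}.
\end{rem}

One might still hope that ultrafilters below a p-point support continuous cofinal maps, since that property lets us choose the map. We now show that this can fail as well.

\begin{notn}
Let $\Delta=\{(i,j):i<j<\om\}$. For $X,Z\sse\om$, let
\[
[X,Z]=\{(i,j)\in X\times Z:|Z\cap j|>i\}.
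\]
This is a subset of $\Delta$, and it increases with $X$ and with $Z$.
\end{notn}

\begin{lem}\label{lem.base}
Let $\V$ be selective. The sets $[X,Z]$ with $X\in\U$ and $Z\in\V$ form a cofinal subset of $\U\cdot\V$. If $\V\le_T\U$, then $\U\cdot\V\equiv_T\U$.
\end{lem}

\begin{proof}
These sets clearly belong to $\U\cdot\V$. Given $Y\in\U\cdot\V$, let $X=\{i:(Y)_i\in\V\}$ and $Z_m=\bigcap\{(Y)_i:i\in X,\ i\le m\}$. By the diagonalization property of selective ultrafilters (see \cite{BJ}), there is a $Z\in\V$ such that $j\in Z_m$ whenever $m<j$ are both in $Z$. If $(i,j)\in[X,Z]$, then $m=\max(Z\cap j)\ge i$, so $j\in(Y)_i$. Thus $[X,Z]\sse Y$.

If $\varphi:\U\ra\V$ is monotone and cofinal, then $X\mapsto[X,\varphi(X)]$ is a monotone cofinal map from $\U$ to $\U\cdot\V$. The first projection gives the opposite reduction.
\end{proof}

The case of the next theorem in which $\U$ is also selective is due to Raghavan (Corollary 11 of \cite{RT12}). The finitary map $\hat g$ in the proof is modeled on those of \cite{DT11} and \cite{RT12}.

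\begin{thm}\label{thm.product}
Let $\V$ be selective and let $\U$ be a p-point with $\U\not\le_T\V$. Then there is no continuous monotone cofinal map from $\U\cdot\V$ to $\U$.
\end{thm}

\begin{proof}
Suppose $g$ is such a map. We restrict it to $\W=(\U\cdot\V)\re\Delta$. Let $T_n=\{(i,j)\in\Delta:j\ge n\}$, a cofinite subset of $\Delta$. For finite $y\sse\Delta$ and arbitrary $Y\sse\Delta$, define
\begin{equation}
\hat g(y)=\bigcap_{n<\om}g(y\cup T_n),\qquad G(Y)=\bigcup\{\hat g(y):y\sse Y\text{ finite}\}.
\end{equation}
The map $G$ is monotone. If $Y\in\W$, then $G(Y)\sse g(Y\cup T_n)$ for all $n$, and $Y\cup T_n$ converges to $Y$. So $G(Y)\sse g(Y)$. Since $g$ is cofinal, it follows that $G(\emptyset)=\emptyset$.

\begin{claimn}\label{claim.columns}
There is a $Y_0\in\W$ such that $G(Y_0\cap(i\times\om))\notin\U$ for all $i<\om$.
\end{claimn}

\begin{proof}
For $Z\in\V$, let $S(Z)=\{s\in[\om]^{<\om}:G([s,Z])\in\U\}$. This is a monotone map from $\V$ to the power set of a countable set. By Theorem \ref{thm.DT}, it is continuous on $\V\re Z^*$ for some $Z^*\in\V$.

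Call a pair $(s,z)$ of finite subsets of $\om$ {\em large} if $G([s,z\cup Z])\in\U$ for all $Z\in\V\re Z^*$. For a large pair, the map
\[
Z\mapsto\{k\in G([s,z\cup Z]):k\ge\min(Z)\}
\]
is a monotone map from $\V\re Z^*$ to $\U$. As $\U\not\le_T\V$, some $A_{s,z}\in\U$ contains none of its values. Since $Z$ may be replaced by any of its tails,
\begin{equation}\label{eq.large}
G([s,z\cup Z])\setminus A_{s,z}\text{ is infinite for all }Z\in\V\re Z^*.
\end{equation}
Let $A^*\in\U$ be almost contained in every $A_{s,z}$. By Lemma \ref{lem.base}, there are $X\in\U$ and $Z\in\V\re Z^*$ with $g([X,Z])\sse A^*$. Put $Y_0=[X,Z]$.

Fix $i$ and let $s=X\cap i$, so that $Y_0\cap(i\times\om)=[s,Z]$. Suppose $s\in S(Z)$. By continuity there is an $n$ such that, with $z=Z\cap n$, we have $s\in S(z\cup(Z'\setminus n))$ for all $Z'\in\V\re Z^*$. So $(s,z)$ is large. But $G([s,z\cup Z])=G([s,Z])\sse g(Y_0)\sse A^*$, contrary to (\ref{eq.large}).
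\end{proof}

Let $H_i=G(Y_0\cap(i\times\om))$, and note that $H_0=\emptyset$. Since $\U$ is a p-point, there is an $A\in\U$ with $A\cap H_i$ finite for all $i$. For $k\in A$, let $i(k)$ be the largest $i\le k$ such that $k\notin H_i$. For each $i$, only finitely many $k\in A$ have $i(k)\le i$.

Choose $n_0<n_1<\dots$ so that
\begin{equation}\label{eq.nl}
k<n_l,\ \ y\sse\Delta\setminus T_{n_l}\ \text{ and }\ k\notin\hat g(y)\quad\text{imply}\quad k\notin g(y\cup T_{n_{l+1}}).
\end{equation}
Take $E\in\V$ which misses $[n_l,n_{l+1})$ for infinitely many $l$. For each $k\in A$, fix one such $l=l(k)$ with $n_l>k$. Choose $N(i)$ so that $N(i)\ge n_{l(k)}$ for all $k\in A$ with $i(k)\le i$. The set
\begin{equation}
Y=\{(i,j)\in Y_0:j\in E\text{ and }j\ge N(i)\}
\end{equation}
belongs to $\W$.

Let $k\in A$, $l=l(k)$ and $y=Y\setminus T_{n_l}$. If $(i,j)\in y$, then $N(i)\le j<n_l$, so $i<i(k)$. Hence $\hat g(y)\sse H_{i(k)}$, and so $k\notin\hat g(y)$. Since $E$ misses $[n_l,n_{l+1})$, we have $Y\sse y\cup T_{n_{l+1}}$. By (\ref{eq.nl}), $k\notin g(Y)$. Thus $g(Y)$ and $A$ are disjoint members of $\U$, a contradiction.
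\end{proof}

\begin{cor}\label{cor.support}
It is consistent that some ultrafilter is Tukey equivalent to a p-point and does not support continuous cofinal maps.
\end{cor}

\begin{proof}
By \cite{DT14}, the weakly Ramsey ultrafilter $\U$ forced by Laflamme \cite{Laflamme89} is a p-point strictly Tukey above a selective ultrafilter $\V$. By Lemma \ref{lem.base} and Theorem \ref{thm.product}, $\U\cdot\V$ is as required.
\end{proof}


\section{Countably generated reductions are inherited under Tukey reducibility}\label{sec.ctble}

To count Tukey predecessors, one needs a map which is coded by a real and is cofinal on the whole ultrafilter. By Corollary \ref{cor.support}, such a map cannot always be both monotone and continuous, even below a p-point. In this section we show that it can be monotone and Borel, on a wider class of ultrafilters.

Let $f:\U\ra\V$ be monotone and let $\cC\sse\U$ be countable. For $X\sse\om$, define
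\begin{equation}
f_{\cC}(X)=\bigcap\{f(C):C\in\cC\text{ and }X\sse C\},
\end{equation}
the empty intersection being $\om$. The map $f_{\cC}$ is monotone. It is Borel, since each set $\{X:k\in f_{\cC}(X)\}$ is $G_\delta$. For $X\in\U$ we have $f_{\cC}(X)\contains f(X)$, so $f_{\cC}$ maps $\U$ into $\V$.

\begin{defn}
$\U$ {\em has countably generated Tukey reductions} if for every monotone cofinal $f:\U\ra\V$ there is a countable $\cC\sse\U$ such that $f_{\cC}\re\U:\U\ra\V$ is cofinal.
\end{defn}

Following \cite{DT11}, $\U$ is {\em basically generated} if it has a cofinal subset $\cB$ such that every sequence in $\cB$ converging to a member of $\cB$ has a subsequence with intersection in $\U$. All p-points and their Fubini iterates are basically generated \cite{DT11}. Raghavan \cite{RT12} proved the bound in (3) below for such ultrafilters when $\cB$ is closed under finite intersections. We do not need that assumption. The use of countable dense sets to make reductions definable goes back to Solecki and Todorcevic \cite{ST04}.

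\begin{thm}\label{thm.ctble}
\mbox{}
\begin{enumerate}
\item[(1)] If $\U$ has countably generated Tukey reductions, then so does every $\W\le_T\U$.
\item[(2)] Every ultrafilter Tukey reducible to a basically generated ultrafilter has countably generated Tukey reductions.
\item[(3)] If $\U$ has countably generated Tukey reductions, then each reduction $\V\le_T\U$ is witnessed by the restriction of a monotone Borel map on $\Pw$. Hence $\U$ has at most $\cont$ Tukey predecessors.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $f:\U\ra\W$ and $h:\W\ra\V$ be monotone and cofinal. Put $g=h\circ f$, take a countable $\cC\sse\U$ with $g_{\cC}\re\U$ cofinal, and let $\cD=f''\cC$. For $X\in\U$ and $C\in\cC$, the inclusion $X\sse C$ implies $f(X)\sse f(C)$. So $h_{\cD}(f(X))\sse g_{\cC}(X)$, and $h_{\cD}\re\W$ is cofinal.

(2) By (1), it suffices to treat an ultrafilter $\U$ which is basically generated, say by $\cB$. Let $f:\U\ra\V$ be monotone and cofinal. For finite $s\sse\om$, let $\cB_s=\{B\in\cB:f(B)\cap s=\emptyset\}$. Let $\cC\sse\cB$ be a countable set which includes a topologically dense subset of each $\cB_s$.

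Given $A\in\V$, take $B\in\cB$ with $f(B)\sse A$. For each $n$ we have $B\in\cB_{n\setminus A}$, so there is a $C_n\in\cC\cap\cB_{n\setminus A}$ with $C_n\cap n=B\cap n$. The $C_n$ converge to $B$. Hence $X=\bigcap_{n\in I}C_n\in\U$ for some infinite $I$. Then $f_{\cC}(X)\sse\bigcap_{n\in I}f(C_n)\sse A$.

(3) The map $f_{\cC}$ is as required. There are $\cont$ Borel maps, and $\V$ is generated by the image of $\U$ under $f_{\cC}$.
\end{proof}


\section{A Tukey type below the top can have cardinality $2^{\cont}$}\label{sec.big}

It is natural to ask whether the conclusion of Theorem \ref{thm.ctble}(3) holds for every $\U<_T\Utop$, or at least for every $\U$ which is not above $[\om_1]^{<\om}$. We show that it need not.

\begin{thm}\label{thm.big}
Assume GCH. There is a $\sigma$-closed, $\aleph_2$-c.c.\ forcing which preserves GCH and adds an ultrafilter $\U$ such that $[\om_1]^{<\om}\not\le_T\U$ and the Tukey type of $\U$ has cardinality $2^{\cont}$.
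\end{thm}

We shall add an $\om_2\times\om_1$ matrix of subsets of $\om$ by countable approximations, much as one adds a Kurepa family (see \cite{Jech}). Each row will generate an ultrafilter. All rows will satisfy the same Boolean equations, which makes these ultrafilters Tukey equivalent. Assume GCH for the construction.

\begin{notn}
For $\gamma\le\om_1$, let $\bB_\gamma$ be the free Boolean algebra on generators $x_\al$, $\al<\gamma$. Given sets $X^\xi_\al\sse\om$ for $\al<\gamma$, and $b\in\bB_\gamma$, let $X^\xi_b$ be the image of $b$ under the homomorphism into $\Pw$ which sends $x_\al$ to $X^\xi_\al$. A finite set $F\sse\gamma$ is identified with $\bigwedge_{\al\in F}x_\al$. Thus $X^\xi_F=\bigcap_{\al\in F}X^\xi_\al$, and $X^\xi_\emptyset=\om$. An indexed family of subsets of $\om$ is {\em balanced} if its members are all empty or all infinite.
\end{notn}

\begin{defn}\label{defn.P}
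A condition $p\in\bP$ consists of a countable set $a_p\sse\om_2$ with $0\in a_p$, an ordinal $\gamma_p<\om_1$, and sets $X^\xi_\al\sse\om$ for $\xi\in a_p$ and $\al<\gamma_p$, such that
\begin{enumerate}
\item[(P1)] $(X^\xi_b:\xi\in a_p)$ is balanced for each $b\in\bB_{\gamma_p}$;
\item[(P2)] $X^0_F\ne\emptyset$ for each finite $F\sse\gamma_p$.
\end{enumerate}
We put $q\le p$ if $a_q\contains a_p$, $\gamma_q\ge\gamma_p$, and the matrix of $q$ extends that of $p$.
\end{defn}

Note that (P1) can be checked by comparing each row with row $0$. The union of a decreasing $\om$-sequence of conditions is a condition, so $\bP$ is $\sigma$-closed. By CH and the $\Delta$-system lemma, among any $\aleph_2$ conditions there are two, $p$ and $q$, with $\gamma_p=\gamma_q$ which agree on the rows in $a_p\cap a_q$. These rows include row $0$, so the union of $p$ and $q$ is a condition. Thus $\bP$ is $\aleph_2$-c.c. As $|\bP|=\aleph_2$, the forcing adds no reals and preserves cardinals and GCH.

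All new columns will come from the following lemma.

\begin{lem}\label{lem.ext}
Let $p\in\bP$, $a=a_p$ and $\gamma=\gamma_p$. Suppose that sets $L^\xi\sse\om$ $(\xi\in a)$ and finite sets $F_n\sse\gamma$ $(n<\om)$ satisfy the following.
\begin{enumerate}
\item[(i)] $(L^\xi\cap X^\xi_b:\xi\in a)$ is balanced for each $b\in\bB_\gamma$.
\item[(ii)] $L^0\cap X^0_F\ne\emptyset$ for each finite $F\sse\gamma$.
\item[(iii)] If $\xi\in a$ and $k\in L^\xi$, then $k\in X^\xi_{F_n}$ for all but finitely many $n$.
\end{enumerate}
Then there are an infinite $I\sse\om$ and a $q\le p$, with $a_q=a$ and $\gamma_q=\gamma+1$, whose new entries $X^\xi_\gamma$ $(\xi\in a)$ are pairwise disjoint and satisfy
\begin{equation}\label{eq.ext}
X^\xi_\gamma\sse L^\xi\cap\bigcap_{n\in I}X^\xi_{F_n}.
\end{equation}
\end{lem}

\begin{proof}
List $\bB_\gamma\times a$ in an $\om$-sequence in which each pair occurs infinitely often. We build sets $Y^\xi$ and integers $n_0<n_1<\dots$ in $\om$ steps. Each step uses at most two integers not used before. A used integer is either put into exactly one $Y^\xi$ or discarded. At the start of step $m$, let
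\[
L^\xi_m=L^\xi\cap\bigcap_{l<m}X^\xi_{F_{n_l}}.
\]
By (i), the family $(L^\xi_m\cap X^\xi_b:\xi\in a)$ is balanced for each $b\in\bB_\gamma$.

Let $(b,\xi)$ be the $m$-th pair. If $L^\xi_m\cap X^\xi_b$ is infinite, put an unused element of it into $Y^\xi$. If $X^\xi_b$ is infinite, discard an unused element of it. Finally, by (iii), choose $n_m$ above the earlier $n_l$ so that for each $\eta\in a$, all integers put into $Y^\eta$ so far belong to $X^\eta_{F_{n_m}}$. This is possible because only finitely many integers have been used.

Let $I=\{n_m:m<\om\}$ and $X^\xi_\gamma=Y^\xi$. These sets are pairwise disjoint, and $Y^\xi\sse L^\xi_m$ for every $m$, which gives (\ref{eq.ext}). It remains to show that we have defined a condition.

Each element of $\bB_{\gamma+1}$ has the form $(b\wedge x_\gamma)\vee(b'\wedge\neg x_\gamma)$ with $b,b'\in\bB_\gamma$, and the termwise union of two balanced families is balanced. The family $(X^\xi_{b'}\setminus Y^\xi:\xi\in a)$ is balanced, because each infinite $X^\xi_{b'}$ contains infinitely many discarded integers. Consider the family $(X^\xi_b\cap Y^\xi:\xi\in a)$. If for some $m$ the sets $L^\xi_m\cap X^\xi_b$ are empty, then all its members are empty. Otherwise, each step devoted to $(b,\xi)$ adds a point to $X^\xi_b\cap Y^\xi$, so all its members are infinite. This proves (P1). When $b$ is a finite set $F\sse\gamma$, the second case holds, by (ii) applied to $F\cup\bigcup_{l<m}F_{n_l}$. This proves (P2).
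\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.big}]
Any index $\eta<\om_2$ can be added to a condition by copying row $0$. By Lemma \ref{lem.ext} with $L^\xi=\om$ and $F_n=\emptyset$, any condition can be lengthened by a column of pairwise disjoint sets. By $\sigma$-closure, it can therefore be lengthened beyond any countable ordinal. So a generic filter yields a matrix $(X^\xi_\al:\xi<\om_2,\ \al<\om_1)$. Let $\U_\xi$ be the filter generated by row $\xi$. By (P1) and (P2), all its members are infinite. By density, any two rows have disjoint entries in some column, so the $\U_\xi$ are pairwise distinct.

\begin{claimn}\label{claim.ultra}
Each $\U_\xi$ is an ultrafilter.
\end{claimn}

\begin{proof}
Let $p\in\bP$, $\gamma=\gamma_p$ and $\zeta\in a_p$, and let $\om=Z_0\cup Z_1$ be a partition. Since no reals are added, it suffices to extend $p$ so that $X^\zeta_\gamma$ is contained in $Z_0$ or in $Z_1$.

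Call $b\in\bB_\gamma$ {\em positive} if the sets $X^\xi_b$ are infinite. For $e<2$, let $O_e$ be the set of positive $b$ such that $Z_e\cap X^\zeta_{b'}$ is infinite for every positive $b'\le b$. Every positive $b$ has a member of $O_0\cup O_1$ below it. For if $b\notin O_0$, then $Z_0\cap X^\zeta_{b'}$ is finite for some positive $b'\le b$, and this $b'$ is in $O_1$. It follows that for some $e<2$, every finite $F\sse\gamma$ has a member of $O_e$ below it. Otherwise, the union of two counterexamples, one for each $e$, would be positive by (P2) and would have no member of $O_0\cup O_1$ below it. Fix such an $e$, and define
\[
L^\zeta=Z_e\cap\bigcup_{b\in O_e}X^\zeta_b,\qquad L^\xi=\bigcup_{b\in O_e}X^\xi_b\quad(\xi\in a_p\setminus\{\zeta\}).
\]

Let $d\in\bB_\gamma$. If $d\wedge b$ is positive for some $b\in O_e$, then all the sets $L^\xi\cap X^\xi_d$ are infinite. If not, they are all empty. By the choice of $e$, the first case holds when $d$ is a finite subset of $\gamma$. So Lemma \ref{lem.ext} applies with $F_n=\emptyset$, and gives an extension in which $X^\zeta_\gamma\sse Z_e$.
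\end{proof}

\begin{claimn}\label{claim.equiv}
$\U_\xi\equiv_T\U_0$ for every $\xi<\om_2$.
\end{claimn}

\begin{proof}
The sets $X^\xi_F$, for finite $F\sse\om_1$, are cofinal in $\U_\xi$. By (P1) applied to $F\wedge\neg F'$, we have $X^\xi_F\sse X^\xi_{F'}$ if and only if $X^0_F\sse X^0_{F'}$. So $\U_\xi$ and $\U_0$ have isomorphic cofinal subsets.
\end{proof}

\begin{claimn}\label{claim.calibre}
For every sequence $(A_\al:\al<\om_1)$ in $\U_0$ there is an infinite $J\sse\om_1$ with $\bigcap_{\al\in J}A_\al\in\U_0$.
\end{claimn}

\begin{proof}
We may assume that $A_\al=X^0_{F_\al}$ with $F_\al\sse\om_1$ finite. Work in the ground model, and let $p$ force that $(\dot F_\al:\al<\om_1)$ is a sequence of finite subsets of $\om_1$. Take a countable $M\prec H_\theta$, for a large regular $\theta$, which contains $\bP$, $p$ and this sequence of names. Let $\delta=M\cap\om_1$. Choose conditions $p\ge p_0\ge p_1\ge\dots$ in $M$ meeting every dense subset of $\bP$ which belongs to $M$, and let $q$ be their union. Then $a_q\sse M$ and $\gamma_q=\delta$. For each $\al<\delta$, the condition $q$ decides $\dot F_\al$ to be a finite set $F_\al\sse\delta$.

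Take $r\le q$ which decides $\dot F_\delta$ to be a set $F^*\sse\gamma_r$. For $\xi\in a_q$, let $L^\xi$ be the set $X^\xi_{F^*}$ computed from $r$. Since $r$ satisfies (P1) and (P2), these sets satisfy (i) and (ii) of Lemma \ref{lem.ext} for the condition $q$.

Write $\{(\xi,k):\xi\in a_q,\ k\in L^\xi\}$ as an increasing union of finite sets $u_n$. Each $u_n$ belongs to $M$. Given $n<\om$ and $\beta<\delta$, let $\varphi(\al)$ be the statement
\[
\beta<\al<\om_1,\ \text{ and }\ k\in\dot X^\xi_{\dot F_\al}\text{ for all }(\xi,k)\in u_n.
\]
Consider the conditions which either force $\varphi(\al)$ for some particular ordinal $\al$, or force that no $\al$ satisfies $\varphi$. They form a dense set belonging to $M$, so some $p_i$ is among them. Since $r\le p_i$ and $r$ forces $\varphi(\delta)$, the first alternative holds for $p_i$. By elementarity, it holds with some $\al<\delta$.

We can therefore choose $\al_0<\al_1<\dots<\delta$ such that $k\in X^\xi_{F_{\al_n}}$ for all $(\xi,k)\in u_n$, these sets being computed from $q$. Thus the sequence $(F_{\al_n})_{n<\om}$ satisfies (iii). Lemma \ref{lem.ext} gives an infinite $I\sse\om$ and a $q'\le q$ in which $X^0_\delta\sse\bigcap_{n\in I}X^0_{F_{\al_n}}$. (The condition $q'$ need not be compatible with $r$.) Then $q'\le p$, and $q'$ forces that $J=\{\al_n:n\in I\}$ is as required.
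\end{proof}

If $[\om_1]^{<\om}\le_T\U_0$, there would be a map $g:[\om_1]^{<\om}\ra\U_0$ sending unbounded sets to unbounded sets. Claim \ref{claim.calibre}, applied to $A_\al=g(\{\al\})$, shows that there is no such map. By Claims \ref{claim.ultra} and \ref{claim.equiv}, the Tukey type of $\U_0$ has $\aleph_2=2^{\cont}$ members.
\end{proof}

\begin{rem}
In this model there are only $\aleph_1$ Borel functions. So for all but $\aleph_1$ many $\xi$, no cofinal map from $\U_0$ to $\U_\xi$ is the restriction of a Borel function, although $\U_\xi\equiv_T\U_0<_T\Utop$. By the Main Theorem, each monotone cofinal map from $\U_0$ to $\U_\xi$ is nevertheless continuous on a cofinal set.
\end{rem}

\begin{cor}\label{cor.indep}
If ZFC is consistent, then it neither proves nor refutes that every $\U<_T\Utop$ has a Tukey type of cardinality $\cont$.
\end{cor}

\begin{proof}
The statement fails in the model of Theorem \ref{thm.big}. It holds vacuously in the model of \cite{CZ} in which every ultrafilter is Tukey equivalent to $\Utop$.
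\end{proof}


\section{Open problems}\label{sec.op}

Properties (2) and (3) of Definition \ref{defn.three} are now characterized. Property (1) is not.

\begin{problem}
Which ultrafilters support continuous cofinal maps?
\end{problem}

All p-points do. By Corollary \ref{cor.support}, the answer cannot in general be given in terms of the Tukey type alone.

The counterexample in Theorem \ref{thm.big} was obtained by forcing, and the other half of Corollary \ref{cor.indep} comes from a model with only one Tukey type of ultrafilters. This leaves the following.

\begin{problem}
Does CH imply that some $\U<_T\Utop$ has a Tukey type of cardinality $2^{\cont}$? Is it consistent that there are ultrafilters below the top, and that all of them have Tukey types of cardinality $\cont$?
\end{problem}


\begin{thebibliography}{99}

\bibitem{BJ}
T.~Bartoszy\'nski and H.~Judah, {\em Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

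\bibitem{BDR15}
A.~Blass, N.~Dobrinen and D.~Raghavan, The next best thing to a P-point, {\em J. Symb. Log.} 80 (2015), 866--900.

\bibitem{CZ}
J.~Cancino-Manr\'{\i}quez and J.~Zapletal, On the Isbell problem, arXiv:2410.08699.

\bibitem{D11}
N.~Dobrinen, Continuous cofinal maps on ultrafilters, arXiv:1110.4154.

\bibitem{DSurvey}
N.~Dobrinen, Survey on the Tukey theory of ultrafilters, arXiv:1401.8108.

\bibitem{D20}
N.~Dobrinen, Continuous and other finitely generated canonical cofinal maps on ultrafilters, {\em Fund. Math.} 249 (2020), 111--147. Numbering as in arXiv:1505.00368.

\bibitem{DT11}
N.~Dobrinen and S.~Todorcevic, Tukey types of ultrafilters, {\em Illinois J. Math.} 55 (2011), 907--951.

\bibitem{DT14}
N.~Dobrinen and S.~Todorcevic, A new class of Ramsey-classification theorems and their application in the Tukey theory of ultrafilters, Part 1, {\em Trans. Amer. Math. Soc.} 366 (2014), 1659--1684.

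\bibitem{Isbell65}
J.~R.~Isbell, The category of cofinal types. II, {\em Trans. Amer. Math. Soc.} 116 (1965), 394--416.

\bibitem{Jech}
T.~Jech, {\em Set Theory}, third edition, Springer, 2003.

\bibitem{Laflamme89}
C.~Laflamme, Forcing with filters and complete combinatorics, {\em Ann. Pure Appl. Logic} 42 (1989), 125--163.

\bibitem{Mathias77}
A.~R.~D.~Mathias, Happy families, {\em Ann. Math. Logic} 12 (1977), 59--111.

\bibitem{Milovich08}
D.~Milovich, Tukey classes of ultrafilters on $\om$, {\em Topology Proc.} 32 (2008), 351--362.

\bibitem{RT12}
D.~Raghavan and S.~Todorcevic, Cofinal types of ultrafilters, {\em Ann. Pure Appl. Logic} 163 (2012), 185--199.

\bibitem{ST04}
S.~Solecki and S.~Todorcevic, Cofinal types of topological directed orders, {\em Ann. Inst. Fourier} 54 (2004), 1877--1911.

\bibitem{Tarski55}
A.~Tarski, A lattice-theoretical fixpoint theorem and its applications, {\em Pacific J. Math.} 5 (1955), 285--309.

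\bibitem{Tukey40}
J.~W.~Tukey, {\em Convergence and Uniformity in Topology}, Princeton University Press, 1940.

\end{thebibliography}

\end{document}
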